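\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,enumitem,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Hm}{H_n^{\mathrm{mir}}(q)}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\Sc}{\mathscr S}
\newcommand{\cO}{\mathcal O}
\newcommand{\K}{\mathbb K}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[Super Schur--Weyl duality at roots of unity]{Quantum super Schur--Weyl duality for mirabolic Hecke algebras at roots of unity}
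\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C08; Secondary 05E10, 17B37, 20G43}
\keywords{mirabolic Hecke algebras, quantum Schur superalgebras, double centralizer property, roots of unity, cylindric tableaux}

\begin{abstract}
We study the super Schur--Weyl duality of Jing and Liu for the mirabolic Hecke algebra \(\Hm\) over an arbitrary field, with \(q\ne0,-1\). Let \(e\) be the quantum characteristic and \(m|s\) the superdimension. We determine exactly when the tensor action is faithful. For \(e\le m+s\), we prove that the duality holds if and only if the action is faithful. For \(e>m+s\) and \(\min(m,s)=1\), we prove that it holds in every degree. For \(s=1\) and every \(e\), we compute the dimension of the full centralizer and give generators for it. At \(q=1\), these results answer a question of Coulembier, Etingof, Kleshchev and Ostrik for \(GL(m|1)\), and find all degrees in which the first fundamental theorem for \(GL(m|s)\) fails in odd characteristic \(p\le m+s\).
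\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Wan \cite{Wan26} proved a Schur--Weyl duality for the mirabolic Hecke algebra, and Jing--Liu \cite[Theorem~3.3]{JL26} extended it to tensor superspace. In superdimension \(m|s\), their action of \(\Hm\) is faithful exactly when \(n<(m+1)(s+1)\) \cite[Theorem~4.3]{JL26}. Both dualities take \(q\) to be an indeterminate and rest on semisimplicity.

For purely even tensor space, the type \(A\) duality survives every specialization, by Du--Parshall--Scott \cite{DPS98}. The super case behaves differently. Coulembier--Etingof--Kleshchev--Ostrik \cite{CEKO} studied the map
\begin{equation}\label{eq:classical}
 \Bbbk\mathfrak S_r\longrightarrow\End_{GL(m|s)}(V^{\otimes r})
\end{equation}
in characteristic \(p>2\). They determined when it is injective. They showed that it is not surjective when it is noninjective and \(r<(m+1)(s+1)\), nor when \(p=3\), \((m,s)=(2,1)\) and \(r=5,8,11,\ldots\). They proved surjectivity for \(GL(1|1)\), and asked whether it holds for all \(r\) whenever \(m+s<p\).

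We treat the mirabolic duality over any field and for any \(q\ne0,-1\). Our theorems contain the corresponding type \(A\) statements, and Theorems~\ref{thm:main-duality} and~\ref{thm:main-centralizer} go beyond \cite{CEKO} already at \(q=1\).

\subsection{Main Results and Methods}

Let \(\Bbbk\) be a field, let \(q\in\Bbbk\setminus\{0,-1\}\), and fix \(m,s,n\ge1\). Let \(e\ge3\) be the least positive integer with \(1+q+\cdots+q^{e-1}=0\), with \(e=\infty\) if there is none. Put
\begin{equation}\label{eq:threshold}
 r_e=(m+1)(s+1)-\max_{\substack{a+b=e\\1\le a\le m,\ 1\le b\le s}}(m+1-a)(s+1-b),
\end{equation}
where an empty maximum is \(0\). Thus \(r_e<(m+1)(s+1)\) exactly when \(e\le m+s\).

\subsubsection{Schur--Weyl duality}

Let \(V\) have dimension \(m|s\), and put \(\widetilde V=\Bbbk v_\star\oplus V\) with \(v_\star\) even. Let \(\Phi\) be the action of \(\Hm\) on \(\widetilde V^{\otimes n}\) from \cite{JL26}, recalled in Subsection~\ref{subsec:tensor}. Let \(\Sc_a\) be the quantum Schur superalgebra of Du--Rui \cite{DR11}, that is, the centralizer of the Hecke algebra on \(V^{\otimes a}\). The algebra
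\[
 \Sc_{\le n}=\bigoplus_{a=0}^n\Sc_a
\]
acts on \(\widetilde V^{\otimes n}\) through the nonstar factors. Over \(\mathbb C(v)\), with \(q=v^2\), it is the image of the quantum superalgebra \cite[Section~3]{JL26}. It is always the full centralizer of \(\Phi(\Hm)\) (Proposition~\ref{prop:reduction}). We say that \emph{duality holds in degree \(n\)} if, in addition,
\[
 \Phi(\Hm)=\End_{\Sc_{\le n}}(\widetilde V^{\otimes n}).
\]

\begin{mainthm}[Schur--Weyl duality]\label{thm:main-duality}
Duality holds in every degree \(n<\max(e,r_e)\). Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if \(e\le m+s\), then duality holds in degree \(n\) if and only if \(n<r_e\);
\item if \(e>m+s\) and \(\min(m,s)=1\), then duality holds in every degree.
\end{enumerate}
\end{mainthm}

The case \(e=\infty\) recovers the double centralizer property of \cite[Theorem~3.3]{JL26}. Part (i) combines Theorem~\ref{thm:main-faithful} below with a partial trace, which shows that a failure of duality persists in all higher degrees (Proposition~\ref{prop:monotone}). Part (ii) follows from Theorem~\ref{thm:main-centralizer} and a calculation with residue sequences (Proposition~\ref{prop:divided-in-image}).

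Theorem~\ref{thm:main-duality} is a complete answer when \(e\le m+s\) or \(\min(m,s)=1\), and hence for all \(m,s\) when \(e=3\) or \(4\). We do not settle the remaining range, in which \(m,s\ge2\), \(e>m+s\) and \(n\ge\max(e,(m+1)(s+1))\).

\subsubsection{Faithfulness}

The number \(r_e\) replaces the size of the forbidden rectangle in \cite[Theorem~4.3]{JL26}.

\begin{mainthm}[Faithfulness]\label{thm:main-faithful}
The representation \(\Phi\) is faithful if and only if \(n<r_e\).
\end{mainthm}

For \(q=1\), the type \(A\) form of this theorem is \cite[Theorem~A]{CEKO}, proved there using signed Young modules and lowering operators. We work inside the Hecke algebra, so \(e\) need not be prime. The upper bound comes from a module of tableaux on the forbidden rectangle wrapped around a cylinder (Proposition~\ref{prop:upper}). The term subtracted in \eqref{eq:threshold} is the size of the overlap.

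\subsubsection{The full centralizer in odd dimension one}

Let \(s=1\) and \(j>m\). In Subsection~\ref{subsec:divided} we show that the antisymmetrizer on \(V^{\otimes j}\) can be divided by \([j-m]!\) before the parameter is specialized. Denote the resulting operator by \(z_j\). For \(m<j\le a\le n\), let \(Z_{a,j}\) act as \(z_j\) on the first \(j\) nonstar factors of \(v_\star^{\otimes(n-a)}\otimes V^{\otimes a}\), and as zero on all other tensor words. Write \(f^\lambda\) for the number of standard tableaux of shape \(\lambda\).

\begin{mainthm}[The full centralizer]\label{thm:main-centralizer}
Let \(s=1\). For every \(e\) and \(n\), the algebra \(\End_{\Sc_{\le n}}(\widetilde V^{\otimes n})\) is generated by \(\Phi(\Hm)\) and the operators \(Z_{a,j}\). Its dimension is
\[
 \sum_{a=0}^n\ \sum_{\substack{\lambda\vdash a\\\lambda_{m+1}\le1}}\left(\binom naf^\lambda\right)^2.
\]
\end{mainthm}

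Thus the centralizer keeps its generic dimension even where duality fails. The introduction of \cite{CEKO} proposes to repair \eqref{eq:classical} by proving such independence of the characteristic and then finding the correct lattice. This is done in \cite[Theorem~E]{CEKO} for \(p=3\), \((m,s)=(2,1)\) and \(r=5\), with one third of the antisymmetrizer as the extra generator. Theorem~\ref{thm:main-centralizer} carries out both steps for \(s=1\) in all degrees.

\subsection{Organization}

Section~\ref{sec:prelim} collects the facts we use about Hecke algebras and tensor superspace. Section~\ref{sec:reduction} reduces the mirabolic problem to type \(A\). Section~\ref{sec:faithful} proves Theorem~\ref{thm:main-faithful} and all of Theorem~\ref{thm:main-duality} except part (ii). Section~\ref{sec:one-odd} proves Theorem~\ref{thm:main-centralizer} and that remaining part. Section~\ref{sec:consequences} gives the consequences for \(q\)-rook algebras and for \(GL(m|s)\).

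\section{Preliminaries}\label{sec:prelim}

We begin with three standard results on Specht modules. We then describe the weight spaces of tensor superspace and compare them with their generic versions.

Put \(t=q^{-1}\). For \(c\in\mathbb Z\), let \([c]\) be the value of the Laurent polynomial \((t^c-1)/(t-1)\), and put \([d]!=[1]\cdots[d]\). For finite \(e\), we have \([c]=[c']\) if and only if \(c\equiv c'\pmod e\), and \(t^e=1\). Modules are left modules, and centralizers carry no sign rule.

\subsection{Hecke algebras and Specht modules}

Let \(H=H_r\) be the Hecke algebra of \(\mathfrak S_r\), with generators \(g_i\) satisfying \((g_i-t)(g_i+1)=0\) and standard basis \(g_w\). It is a symmetric algebra, and it is semisimple for \(r<e\). In \(H_d\), put
\[
 x_d=\sum_{w\in\mathfrak S_d}g_w,\qquad y_d=\sum_{w\in\mathfrak S_d}(-t)^{-\ell(w)}g_w.
\]
On the trivial module, where \(g_i=t\), the element \(x_d\) acts by \([d]!\). On the sign module, where \(g_i=-1\), the element \(y_d\) acts by \(t^{-\binom d2}[d]!\). For \(d\ge2\), each kills the other module.

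We write elements of parabolic subalgebras as tensor products. For a composition \(\mu\), put \(x_\mu=\bigotimes_ix_{\mu_i}\) and \(y_\mu=\bigotimes_iy_{\mu_i}\). Permuting the factors of such a product conjugates it by some \(g_w\).

For \(\lambda\vdash r\), let \(H^{\rhd\lambda}=\sum_{\mu\rhd\lambda}Hx_\mu H\), where \(\rhd\) is strict dominance of partitions. We use the following results.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} We have \(y_{\lambda'}H^{\rhd\lambda}=0\). The Specht module \(S^\lambda=Hy_{\lambda'}Hx_\lambda\) has dimension \(f^\lambda\) \cite[Sections~4--5]{DJ86}.
\item\label{H2} For \(d\ge1\) and \(1\le k\le\lambda_{d+1}\), let \(\nu\) be the composition obtained by moving \(k\) boxes from row \(d+1\) to row \(d\). Let \(\psi_{d,k}:Hx_\lambda\to Hx_\nu\) be the homomorphism sending \(x_\lambda\) to \(\sum_{w\in\mathfrak S_\lambda\mathfrak S_\nu}g_w\). Then \(S^\lambda=\bigcap_{d,k}\ker\psi_{d,k}\) \cite[Theorem~7.5]{DJ86}.
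\item\label{H3} If no hook length of \(\lambda\) is divisible by \(e\), the cell module \((Hx_\lambda+H^{\rhd\lambda})/H^{\rhd\lambda}\) is simple \cite[Chapter~5]{Mat99}.
\end{enumerate}
In \ref{H2} we have \(\psi_{d,k}(x_\lambda)=hx_\nu\), where \(h\) involves only the positions of rows \(d\) and \(d+1\). If \(k=\lambda_{d+1}\), then \(h=1\).

\subsection{Tensor superspace}\label{subsec:tensor}

Let \(V\) have basis \(v_1,\ldots,v_{m+s}\), of which the first \(m\) vectors are even. Order the letters by \(\star<1<\cdots<m+s\), and write \(|i|\) for the parity of \(v_i\). Define
\begin{equation}\label{eq:action}
 g(v_i\otimes v_j)=
 \begin{cases}
 (t-1)v_i\otimes v_j+(-1)^{|i||j|}t\,v_j\otimes v_i,&i<j,\\
 t\,v_i\otimes v_i,&i=j\text{ even},\\
 -v_i\otimes v_i,&i=j\text{ odd},\\
 (-1)^{|i||j|}v_j\otimes v_i,&i>j,
 \end{cases}
\end{equation}
and let \(g_i\) act as \(g\) in positions \(i,i+1\).

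The algebra \(\Hm\) has generators \(T_1,\ldots,T_{n-1},P_1,\ldots,P_n\). The elements \(g_i=-tT_i\) satisfy the relations of \(H_n\), and the other relations are
\begin{gather*}
 P_iP_j=P_jP_i=P_i\ \ (j\le i),\qquad P_{i+1}=-P_iT_i^{-1}P_i,\\
 P_iT_j=T_jP_i\ \ (i<j),\qquad P_iT_j=T_jP_i=-P_i\ \ (j<i).
\end{gather*}
Set \(P_0=1\). By \cite[Theorem~2.8]{Wan26},
\begin{equation}\label{eq:dim-mir}
 \dim\Hm=\sum_{a=0}^n\binom na^2a!.
\end{equation}
In the representation \(\Phi\), the \(g_i\) act by \eqref{eq:action}, while \(P_j\) fixes the words beginning with \(j\) stars and kills the others. The relations are verified over \(\mathbb C(q)\) in \cite[Proposition~3.1]{JL26}. All matrix entries lie in \(\mathbb Z[q^{\pm1}]\), so they hold over \(\Bbbk\).

Put \(N=V^{\otimes r}\). Let \(\A_r\) be the image of \(H\) in \(\End(N)\), and put
\[
 \Sc_r=\End_H(N),\qquad\B_r=\End_{\Sc_r}(N)\supseteq\A_r.
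\]
A weight is a sequence \(\gamma=(\alpha_1,\ldots,\alpha_m|\beta_1,\ldots,\beta_s)\) of nonnegative integers with sum \(r\). Let \(N_\gamma\) be the span of the words with these letter multiplicities, and put \(m_\gamma=x_\alpha\otimes y_\beta\).

By \eqref{eq:action}, the weakly increasing word \(w_\gamma\) generates \(N_\gamma\). It spans a module for the parabolic subalgebra \(H_\gamma\) which is trivial on the even blocks and sign on the odd blocks. Comparing dimensions shows that \(N_\gamma\) is induced from this module, so
\begin{equation}\label{eq:weight-space}
 N_\gamma\cong Hm_\gamma.
\end{equation}
The automorphism \(g_i\mapsto t-1-g_i\) exchanges \(x_d\) and \(y_d\) up to units. By \eqref{eq:weight-space}, interchanging \(m\) and \(s\) therefore affects neither the faithfulness of \(N\) nor the equality \(\A_r=\B_r\). It does not change \(r_e\) either.

Give \(N\) the symmetric bilinear form in which the words are orthogonal and \(\langle w,w\rangle=t^{-\operatorname{inv}(w)}\), where \(\operatorname{inv}\) counts inversions. Each \(g_i\) is self-adjoint, so \(\Sc_r\) and \(\B_r\) are closed under adjoints. The weight projections belong to \(\Sc_r\), so \(\B_r\) preserves every \(N_\gamma\).

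In the next lemma we also allow \(s=0\).

\begin{lemma}\label{lem:eigen}
The common \(t\)-eigenspace of \(g_1,\ldots,g_{r-1}\) in \(N_\gamma\) has dimension one if no odd letter is repeated, and is zero otherwise. The same holds for the eigenvalue \(-1\) and the even letters.
\end{lemma}

\begin{proof}
In an eigenvector, the coefficients of two words differing by an adjacent transposition have a fixed nonzero ratio. So the eigenspace has dimension at most one, and a nonzero eigenvector involves every word. Since \(t\ne-1\), a \(t\)-eigenvector cannot involve a word with two equal adjacent odd letters. If no odd letter is repeated, then \(Hm_\gamma\) contains the eigenvector \(x_r\). The second assertion follows in the same way, using \(y_r\).
\end{proof}

\subsection{Comparison with the generic algebra}\label{subsec:deformation}

Let \(\cO=\Bbbk[[u]]\) and \(\K=\Bbbk((u))\). A subscript \(\cO\) or \(\K\) denotes the same construction over that ring with parameter \(\hat t=t+u\). Quantum integers over these rings are evaluated at \(\hat t\).

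The algebra \(H_\K\) is split semisimple. By \eqref{eq:weight-space} and the Pieri rules, the constituents of \(N_\K\) are the \(S^\lambda_\K\) with \(\lambda_{m+1}\le s\), as in \cite{BR87}. We call these \(\lambda\) hook partitions. Hence
\begin{equation}\label{eq:generic}
 \A_{r,\K}=\B_{r,\K}\quad\text{has dimension}\quad
 \varkappa_r=\sum_{\lambda\vdash r,\ \lambda_{m+1}\le s}(f^\lambda)^2.
\end{equation}
Put \(\Sigma_r=\A_{r,\K}\cap\End_\cO(N_\cO)\). The following is the Hecke version of a lattice argument in \cite[Theorem~D]{CEKO}.

\begin{lemma}\label{lem:lattice}
Reduction modulo \(u\) maps \(\Sigma_r\) onto a subspace of \(\B_r\) of dimension \(\varkappa_r\) containing \(\A_r\). In particular, \(\dim\A_r\le\varkappa_r\le\dim\B_r\).
\end{lemma}

\begin{proof}
By Frobenius reciprocity, \(\Hom_H(N_\gamma,N)\) is a tensor product of common eigenspaces in the spaces \(V^{\otimes\gamma_i}\). Lemma~\ref{lem:eigen} thus gives \(\dim_\Bbbk\Sc_r=\dim_\K\Sc_{r,\K}\).

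Both \(\Sc_{r,\cO}\) and \(\Sigma_r\) are intersections of \(\End_\cO(N_\cO)\) with \(\K\)-subspaces. They are therefore direct summands, and their reductions have the generic dimensions. So \(\Sc_{r,\cO}\) reduces onto \(\Sc_r\). Since \(\Sigma_r\) commutes with \(\Sc_{r,\cO}\) and contains the image of \(H_\cO\), the lemma follows.
\end{proof}

\section{Reduction to type \texorpdfstring{\(A\)}{A}}\label{sec:reduction}

We first express the mirabolic image and its centralizers in terms of \(\A_a\), \(\Sc_a\) and \(\B_a\), for \(a\le n\). We then show that only \(a=n\) needs to be examined.

\subsection{The mirabolic image}

For \(I\subseteq\{1,\ldots,n\}\) of size \(a\), identify \(V^{\otimes a}\) with the span of the words whose nonstar positions form \(I\). This gives
\[
 \widetilde V^{\otimes n}=\bigoplus_{a=0}^n\Bbbk^{\binom na}\otimes V^{\otimes a},
\]
and \(\Sc_{\le n}\) acts as \(\bigoplus_a1\otimes\Sc_a\). Write \(E_{I,J}\) for the matrix units on the first factors, and put \(I_a=\{n-a+1,\ldots,n\}\). The next result parallels Paget's decomposition of the \(q\)-rook algebra \cite{Pag06}.

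\begin{proposition}\label{prop:reduction}
The centralizer of \(\Phi(\Hm)\) is \(\Sc_{\le n}\), and
\[
 \Phi(\Hm)=\bigoplus_{a=0}^n\Mat_{\binom na}(\Bbbk)\otimes\A_a,\qquad
 \End_{\Sc_{\le n}}(\widetilde V^{\otimes n})=\bigoplus_{a=0}^n\Mat_{\binom na}(\Bbbk)\otimes\B_a.
\]
\end{proposition}

\begin{proof}
Consider \(g_i\) on the copy of \(V^{\otimes a}\) indexed by \(I\). If \(i,i+1\in I\), it acts as a generator of \(H_a\). If \(i,i+1\notin I\), it acts as \(t\). Otherwise it acts as \((cE_{I,I}+c'E_{s_iI,I})\otimes1\), for scalars \(c\) and \(c'\ne0\). Each \(P_j\) acts on this copy as \(0\) or \(1\). So the image is contained in the first displayed sum.

We show by induction on \(a\) that the image contains the summand of index \(a\). The operator \(\Phi(P_{n-a})\) has component zero in each index greater than \(a\), and component \(E_{I_a,I_a}\otimes1\) in index \(a\). Its lower components lie in the image by induction, so \(E_{I_a,I_a}\otimes1\) does too. Multiplying by \(g_{n-a+1},\ldots,g_{n-1}\) gives \(E_{I_a,I_a}\otimes\A_a\).

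Suppose that \(E_{I,J}\otimes\A_a\) lies in the image. Since \(c'\ne0\), left and right multiplication by \(g_i\) show that \(E_{s_iI,J}\otimes\A_a\) and \(E_{I,s_iJ}\otimes\A_a\) lie there as well. All pairs \((I,J)\) are reached in this way. This proves the formula for the image, and the other assertions follow by taking centralizers.
\end{proof}

\subsection{A partial trace}

The partial trace used below is the one familiar from the construction of link invariants \cite{Tur88}.

\begin{proposition}\label{prop:monotone}
If \(\A_{r+1}=\B_{r+1}\), then \(\A_r=\B_r\).
\end{proposition}

\begin{proof}
We may assume \(r\ge1\). Put \(\epsilon_i=t\) for \(i\le m\) and \(\epsilon_i=-1\) for \(i>m\). The triangular system
\[
 \epsilon_ik_i+(t-1)\sum_{j>i}k_j=1\qquad(1\le i\le m+s)
\]
has a solution. Let \(K=\operatorname{diag}(k_1,\ldots,k_{m+s})\), and define
\[
 \Tr:\End(V^{\otimes r})\otimes\End(V)\longrightarrow\End(V^{\otimes r}),\qquad
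 X\otimes Y\longmapsto\operatorname{tr}(KY)X.
\]
This is a map of \(\End(V^{\otimes r})\)-bimodules, and \(\Tr(1)\) is a scalar. By \eqref{eq:action} and the choice of \(K\), we have \(\Tr(g_r)=1\). Since \(H_{r+1}=H_r+H_rg_rH_r\), it follows that \(\Tr(\A_{r+1})\subseteq\A_r\).

Let \(f\in\B_r\). Every element of \(\Sc_{r+1}\) commutes with \(H_r\), and so lies in \(\Sc_r\otimes\End(V)\). Hence \(f\otimes1\in\B_{r+1}=\A_{r+1}\), and
\[
 f=\Tr\bigl((f\otimes1)g_r\bigr)\in\A_r.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:reduction}
Duality holds in degree \(n\) if and only if \(\A_n=\B_n\). The representation \(\Phi\) is faithful if and only if \(H_n\) acts faithfully on \(V^{\otimes n}\).
\end{corollary}

\begin{proof}
The first assertion follows from Propositions~\ref{prop:reduction} and~\ref{prop:monotone}. By \eqref{eq:dim-mir} and Proposition~\ref{prop:reduction}, \(\Phi\) is faithful exactly when \(\dim\A_a=a!\) for all \(a\le n\). An element of \(H_a\subseteq H_n\) which kills \(V^{\otimes a}\) also kills \(V^{\otimes n}\), so the case \(a=n\) implies the others.
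\end{proof}

\section{Faithfulness and the failure of duality}\label{sec:faithful}

We first restate faithfulness as a condition on simple modules. We verify this condition below degree \(r_e\), and then construct modules which violate it in degree \(r_e\).

\subsection{A criterion for faithfulness}

Let \(\mathfrak J=\sum_\gamma Hm_\gamma H\), the sum being over all weights of \(N=V^{\otimes r}\).

\begin{lemma}\label{lem:criterion}
The \(H\)-module \(N\) is faithful if and only if \(\mathfrak J\) kills no simple \(H\)-module. In that case \(\A_r=\B_r\).
\end{lemma}

\begin{proof}
By \eqref{eq:weight-space}, the annihilator of \(N\) is \(\{h:h\mathfrak J=0\}\). This is the orthogonal complement of \(\mathfrak J\) for the symmetrizing form. It vanishes exactly when \(\mathfrak J=H\), which proves the first assertion. If \(\mathfrak J=H\), then \(H\) is a sum of homomorphic images of \(N\). Thus \(N\) is a generator, and generators have the double centralizer property by Morita's theorem.
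\end{proof}

\subsection{Degrees below the threshold}

The following lemma exchanges symmetrizers for antisymmetrizers.

\begin{lemma}\label{lem:exchange}
If all hook lengths of \(\nu\vdash d\) are less than \(e\), then
\[
 x_\nu\in H_dy_{\nu'}H_dx_\nu+H_d^{\rhd\nu}.
\]
\end{lemma}

\begin{proof}
The cell module \(C\) of \(\nu\) is simple by \ref{H3}, so it suffices to show that \(y_{\nu'}C\ne0\). Otherwise \(y_{\nu'}H_dx_\nu\subseteq H_d^{\rhd\nu}\), and \ref{H1} gives \(y_{\nu'}^2H_dx_\nu=0\). All columns of \(\nu\) are shorter than \(e\), so \(y_{\nu'}^2\) is a nonzero multiple of \(y_{\nu'}\). Hence \(S^\nu=0\), a contradiction.
\end{proof}

The grouping of rows in the next proof is taken from the proof of \cite[Theorem~A]{CEKO}.

\begin{proposition}\label{prop:lower}
If \(r<r_e\), then \(\mathfrak J\) kills no simple \(H\)-module.
\end{proposition}

\begin{proof}
We may assume \(m\ge s\). Let \(D\) be simple, and choose \(\mu\vdash r\) maximal for dominance subject to \(x_\mu D\ne0\). If \(\mu_{m+1}=0\), then \(x_\mu\in\mathfrak J\) and we are done. Assume \(b_1=\mu_{m+1}\ge1\).

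Since \((m+1)b_1\le r<(m+1)(s+1)\), we have \(b_1\le s\). We also have \(b_1<e\). Otherwise \(e\le s\), and the pair \((a,b)=(1,e-1)\) in \eqref{eq:threshold} gives
\[
 r_e\le m(e-1)+s+1\le(m+1)e\le r.
\]

Divide the rows of \(\mu\) below row \(m\) into consecutive groups \(\nu^1,\ldots,\nu^l\) as follows. If the first row of \(\nu^i\) has length \(b_i\), then \(\nu^i\) consists of \(e-b_i\) rows, or of all remaining rows if there are fewer. Every hook length of every \(\nu^i\) is then less than \(e\).

We claim that \(b_1+\cdots+b_l\le s\). If not, then \(l\ge2\) and \(e\) is finite. The \(e-b_{i-1}\) rows following the first row of \(\nu^{i-1}\) have length at least \(b_i\). Putting \(b=b_1\) and \(a=e-b\), we obtain
\begin{align*}
 r&\ge(m+1)b+\sum_{i=2}^l(e-b_{i-1})b_i\ge(m+1)b+a(s+1-b)\\
  &=(m+1)(s+1)-(m+1-a)(s+1-b).
\end{align*}
If \(a\le m\), this is at least \(r_e\) by \eqref{eq:threshold}. If \(a>m\), it is at least \((m+1)(s+1)\). Both cases contradict \(r<r_e\), which proves the claim.

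Put \(\alpha=(\mu_1,\ldots,\mu_m)\), so that \(x_\mu=x_\alpha\otimes x_{\nu^1}\otimes\cdots\otimes x_{\nu^l}\). Write \(x_{\nu^i}=h_i+h_i'\) according to the two summands in Lemma~\ref{lem:exchange}, and expand. A term containing some \(h_i'\) lies in a sum of ideals \(Hx_\eta H\). Here \(\eta=(\alpha,\eta^1,\ldots,\eta^l)\), with all \(\eta^i\unrhd\nu^i\) and at least one inequality strict. The decreasing rearrangement of \(\eta\) strictly dominates \(\mu\), so such a term kills \(D\).

Therefore \(x_\alpha\otimes h_1\otimes\cdots\otimes h_l\) does not kill \(D\). It lies in the ideal generated by
\[
 x_\alpha\otimes y_{(\nu^1)'}\otimes\cdots\otimes y_{(\nu^l)'}.
\]
This product has \(m\) symmetrizers and \(b_1+\cdots+b_l\le s\) antisymmetrizers, so it is one of the \(m_\gamma\).
\end{proof}

\subsection{The rectangle on a cylinder}

Fix \(a,b\) with \(a+b=e\), \(1\le a\le m\) and \(1\le b\le s\), and put
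\begin{equation}\label{eq:r-ab}
 r=(m+1)(s+1)-(m+1-a)(s+1-b).
\end{equation}
We use a seminormal module of the kind introduced by Wenzl \cite{Wen88}, indexed by tableaux on a cylinder as in Suzuki--Vazirani \cite{SV05}. We include the verification over \(\Bbbk\).

\begin{proposition}\label{prop:upper}
For \(r\) as in \eqref{eq:r-ab}, the ideal \(\mathfrak J\) kills a nonzero \(H_r\)-module.
\end{proposition}

\begin{proof}
If \(b=1\), then \(r=m+1+(e-1)s\). For \(m_\gamma\) to act nontrivially on the sign module, we need all \(\alpha_i\le1\) and all \(\beta_j\le e-1\), which is impossible. If \(a=1\), the trivial module works in the same way. Assume from now on that \(a,b\ge2\).

We first construct a poset. Let \(\mathcal C=\mathbb Z^2/\mathbb Z(a,-b)\), and write \(p\le p'\) if this holds componentwise for some lifts. This is a partial order, because \((i,j)\mapsto bi+aj\) is well defined on \(\mathcal C\) and strictly increasing. The residue \(\res(i,j)=j-i\in\mathbb Z/e\) is also well defined. We note two properties.
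\begin{enumerate}[label=(\alph*)]
\item Cells whose residues differ by \(0\) or \(\pm1\) are comparable. Indeed, they have lifts on equal or adjacent diagonals.
\item The cells covering \(p\) are \(p+(0,1)\) and \(p+(1,0)\). Indeed, since \(a,b\ge2\), adding a nonzero multiple of \((a,-b)\) to \((0,1)\) or \((1,0)\) produces a negative coordinate.
\end{enumerate}

Let \(\Gamma\subset\mathcal C\) be the image of \(\rho=\{1,\ldots,m+1\}\times\{1,\ldots,s+1\}\). The fibres of \(\rho\to\Gamma\) are strings in the direction \((a,-b)\). Exactly \((m+1-a)(s+1-b)\) points of \(\rho\) have a successor in their string, so \(|\Gamma|=r\).

The set \(\Gamma\) is convex. To see this, let the class of \((i,j)\) lie between two cells of \(\Gamma\). The four conditions
\[
 i+ka\ge1,\qquad j-kb\ge1,\qquad j-kb\le s+1,\qquad i+ka\le m+1
\]
on \(k\in\mathbb Z\) have the forms \(k\ge l_1\), \(k\le u_1\), \(k\ge l_2\), \(k\le u_2\), with integer bounds. The hypothesis gives \(l_1\le u_1\) and \(l_2\le u_2\). The inequalities \(a\le m+1\) and \(b\le s+1\) give \(l_1\le u_2\) and \(l_2\le u_1\). So some lift lies in \(\rho\).

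We next construct the module. Let \(D\) have as a basis the linear extensions \(\ft=(p_1,\ldots,p_r)\) of \(\Gamma\). Given \(\ft\) and \(i\), put \(d=\res p_{i+1}-\res p_i\). If \(p_i,p_{i+1}\) are comparable, convexity and (b) show that \(p_{i+1}\) is \(p_i+(0,1)\) or \(p_i+(1,0)\). Then \(d=1\) or \(d=-1\), respectively. If they are incomparable, then \(d\ne0,\pm1\) by (a). Define
\begin{equation}\label{eq:seminormal}
 g_i\ft=\frac{t^d}{[d]}\,\ft+\frac{[d+1]}{[d]}\,s_i\ft,
\end{equation}
where \(s_i\) exchanges \(p_i\) and \(p_{i+1}\), and the second term is omitted when \(d=\pm1\). Thus \(g_i\ft=t\,\ft\) for \(d=1\), and \(g_i\ft=-\ft\) for \(d=-1\).

Distant generators clearly commute. The other relations involve three consecutive cells \(p_i,p_{i+1},p_{i+2}\), and these have distinct residues. For otherwise \(p_{i+2}=p_i+(k,k)\) with \(k\ge1\), and the two distinct cells covering \(p_i\) would both have to occupy position \(i+1\).

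Lift the three residues to integers which differ pairwise by at least \(2\). With no terms omitted, \eqref{eq:seminormal} is a specialization of the seminormal form for three disconnected boxes with these contents \cite{Ram03}. Its denominators are nonzero in \(\Bbbk\), so it defines an \(H_3\)-module on the six orderings of the cells.

Let \(\omega\) count the pairs in an ordering whose later cell has residue one less than the earlier cell. An exchange with \(d\ne\pm1\) preserves \(\omega\). An exchange with \(d=1\) increases it, and an exchange with \(d=-1\) has coefficient zero. So \(\omega\) filters the module, and the associated graded module is given by \eqref{eq:seminormal} with the stated omissions. The orderings which give linear extensions of \(\Gamma\) span a submodule of it. Hence \(D\) is a nonzero \(H_r\)-module.

Finally, suppose that \(0\ne w\in m_\gamma D\). Then \(g_iw=tw\) inside each even block of \(\gamma\), and \(g_iw=-w\) inside each odd block. Since \([d+1]\ne0\) for \(d\ne-1\), the support of \(w\) is closed under exchanging incomparable neighbours within a block.

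Fix \(\ft\) in the support, and label each cell of \(\Gamma\) by the index of the block containing its position. Any two linear extensions of a finite poset are connected by exchanges of incomparable neighbours, and any covering pair is consecutive in one of them. Apply this to the cells of one block. Since \(t\ne-1\), we find that \(p\) and \(p+(1,0)\) cannot share a label at most \(m\). Likewise, \(p\) and \(p+(0,1)\) cannot share a label greater than \(m\).

Pull the labels back to \(\rho\), where they increase weakly along rows and columns. By the first restriction, the label of \((m+1,1)\) exceeds \(m\). By the second, the last row contains \(s+1\) distinct labels from \(\{m+1,\ldots,m+s\}\). This is impossible, so \(\mathfrak JD=0\).
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main-faithful}]
For \(r<r_e\), the module \(V^{\otimes r}\) is faithful by Lemma~\ref{lem:criterion} and Proposition~\ref{prop:lower}. Let \(r=r_e\). If \(e\le m+s\), it is not faithful by Lemma~\ref{lem:criterion} and Proposition~\ref{prop:upper}. If \(e>m+s\), then \(r=(m+1)(s+1)\), and Lemma~\ref{lem:lattice} gives \(\dim\A_r\le\varkappa_r<r!\). A nonzero annihilator persists in higher degrees, so Corollary~\ref{cor:reduction} completes the proof.
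\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-duality}, except for \textup{(ii)}]
We apply Corollary~\ref{cor:reduction}. For \(n<e\), the equality \(\A_n=\B_n\) follows from semisimplicity. For \(n<r_e\), it follows from Lemma~\ref{lem:criterion} and Proposition~\ref{prop:lower}.

Let \(e\le m+s\) and \(r=r_e\). Since \(r<(m+1)(s+1)\), every partition of \(r\) is a hook partition. The module \(V^{\otimes r}\) is not faithful, so Lemma~\ref{lem:lattice} gives
\[
 \dim\A_r<r!=\varkappa_r\le\dim\B_r.
\]
This is the obstruction found in \cite[Theorem~B]{CEKO}. Proposition~\ref{prop:monotone} now gives \(\A_n\ne\B_n\) for every \(n\ge r_e\).
\end{proof}

\section{The centralizer in odd dimension one}\label{sec:one-odd}

In this section \(s=1\). We first bound \(\dim\B_r\) from above by a filtration indexed by weights. We then attain the bound with divided antisymmetrizers. Finally, we show that these operators come from the Hecke algebra when \(e>m+1\).

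Write weights as \(\gamma=(\alpha_1,\ldots,\alpha_m|b)\), and order them lexicographically. For a hook partition \(\lambda\), put
\[
 \gamma(\lambda)=\Bigl(\lambda_1,\ldots,\lambda_m\,\Big|\,\sum_{i>m}\lambda_i\Bigr).
\]
Distinct hook partitions give distinct weights.

\subsection{Primitive vectors}

Let \(U_\gamma\subseteq N_\gamma\) be the intersection of the kernels of all \(H\)-homomorphisms \(N_\gamma\to N_\delta\) with \(\delta>\gamma\).

\begin{lemma}\label{lem:primitive}
For every hook partition \(\lambda\), we have \(\dim U_{\gamma(\lambda)}\le f^\lambda\). For every other weight, \(U_\gamma=0\).
\end{lemma}

\begin{proof}
Identify \(N_\gamma\) with \(Hm_\gamma\). If \(\alpha_i<\alpha_{i+1}\) for some \(i\), exchanging these parts gives \(\delta>\gamma\) with \(N_\delta\cong N_\gamma\). If \(\alpha_m=0<b\), then \(m_\gamma\in Hm_\delta\) for \(\delta=(\alpha_1,\ldots,\alpha_{m-1},1|b-1)>\gamma\). In both cases \(U_\gamma=0\).

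In all other cases \(\gamma=\gamma(\lambda)\) with \(\lambda=(\alpha,1^b)\). Let \(y\) be the antisymmetrizer on the last \(b\) positions, so that \(m_\gamma=yx_\lambda\) and \(N_\gamma\subseteq Hx_\lambda\). By \ref{H1} and \ref{H2}, it suffices to show that every \(\psi_{d,k}\) kills \(U_\gamma\). We have \(\psi_{d,k}(m_\gamma)=yhx_\nu\), in the notation following \ref{H3}.

If \(d<m\), then \(h\) commutes with \(y\). So \(yhx_\nu=hm_\delta\), where \(\delta=(\nu_1,\ldots,\nu_m|b)>\gamma\). If \(d=m\), then \(h=1\), and \(y\) is a left multiple of the antisymmetrizer on the last \(b-1\) positions. So \(yx_\nu\in Hm_\delta\), where \(\delta=(\alpha_1,\ldots,\alpha_{m-1},\alpha_m+1|b-1)>\gamma\). In these two cases \(\psi_{d,k}\) restricts to a homomorphism \(N_\gamma\to N_\delta\), and hence kills \(U_\gamma\).

If \(d>m\), then \(h=1\) and \(x_\nu=(1+g_i)x_\lambda\) for a generator with \(yg_i=-y\). Thus \(\psi_{d,k}\) kills all of \(N_\gamma\).
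\end{proof}

Let \(\B(\gamma)\) consist of the elements of \(\B_r\) which vanish on \(N_\delta\) for all \(\delta>\gamma\). These subspaces filter \(\B_r\). The successive quotients are the spaces \(\B(\gamma)|_{N_\gamma}\) of restrictions to \(N_\gamma\). Filtrations of this kind are standard for tilting modules; see \cite{AST18}.

\begin{proposition}\label{prop:dimension}
For every \(r\), we have \(\dim\B_r=\varkappa_r\).
\end{proposition}

\begin{proof}
Let \(f\in\B(\gamma)\), and let \(\varphi:N_\gamma\to N_\delta\) be a homomorphism with \(\delta>\gamma\). Extended by zero, \(\varphi\) belongs to \(\Sc_r\), so \(\varphi f=f\varphi=0\). Thus \(f(N_\gamma)\subseteq U_\gamma\).

The adjoint of \(f\) also belongs to \(\B(\gamma)\), so \(f\) kills the orthogonal complement of \(U_\gamma\) in \(N_\gamma\). Hence \(\dim\B(\gamma)|_{N_\gamma}\le(\dim U_\gamma)^2\). Summing and using Lemma~\ref{lem:primitive} gives \(\dim\B_r\le\varkappa_r\). Lemma~\ref{lem:lattice} gives the opposite inequality.
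\end{proof}

\subsection{Divided antisymmetrizers}\label{subsec:divided}

For \(j\ge1\), define an operator on \(V_\K^{\otimes j}\) by
\[
 \hat z_j=\frac{y_j}{[\max(j-m,0)]!}.
\]

\begin{lemma}\label{lem:divided}
The operator \(\hat z_j\) preserves \(V_\cO^{\otimes j}\). The greatest weight on which its reduction \(z_j\) is nonzero is \(\gamma((1^j))\).
\end{lemma}

\begin{proof}
The word \(w_\gamma\) generates \(N_{\gamma,\cO}\), and \(y_jg_i=-y_j\). It therefore suffices to compute \(y_jw_\gamma\). This vector is zero if an even letter is repeated. Otherwise \(b\ge\max(j-m,0)\), and
\[
 y_jw_\gamma=\hat t^{-\binom b2}[b]!\sum_\sigma(-\hat t)^{-\ell(\sigma)}g_\sigma w_\gamma,
\]
where \(\sigma\) runs over the shortest representatives of \(\mathfrak S_j/\mathfrak S_\gamma\). This proves integrality.

The \(g_\sigma w_\gamma\) form a basis of \(N_{\gamma,\cO}\), so the sum is nonzero modulo \(u\). The greatest weight with no repeated even letter is \(\gamma((1^j))\). For this weight \(b=\max(j-m,0)\), and the factorials cancel.
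\end{proof}

For a hook partition \(\lambda\vdash r\), all columns but the first have length at most \(m\). Put
\begin{equation}\label{eq:z-lambda}
 z_\lambda=\bigotimes_iz_{\lambda'_i}=z_{\lambda'_1}\otimes y_{\lambda'_2}\otimes y_{\lambda'_3}\otimes\cdots.
\end{equation}
By Lemmas~\ref{lem:lattice} and~\ref{lem:divided}, the operators \(z_\lambda\) and \(z_j\otimes1^{\otimes(r-j)}\) belong to \(\B_r\).

\begin{theorem}\label{thm:generators}
We have \(\B_r=\sum_\lambda\A_rz_\lambda\A_r\), the sum being over the hook partitions of \(r\). In particular, \(\B_r\) is generated by \(\A_r\) and the operators \(z_j\otimes1^{\otimes(r-j)}\) with \(m<j\le r\).
\end{theorem}

\begin{proof}
Fix \(\lambda\) and put \(\gamma=\gamma(\lambda)=\sum_i\gamma((1^{\lambda'_i}))\). The lexicographic order is compatible with addition. By Lemma~\ref{lem:divided}, \(z_\lambda\) therefore belongs to \(\B(\gamma)\) and is nonzero on \(N_\gamma\). Its image consists of sign eigenvectors for \(H_{\lambda'}\).

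Embed \(N_\gamma\) in \(Hx_\lambda\) as in Lemma~\ref{lem:primitive}. The latter module is a weight space of a purely even tensor space. By Lemma~\ref{lem:eigen}, the dimension of its sign eigenspace for \(H_{\lambda'}\) is the number of \(0\)--\(1\) matrices with row sums \(\lambda\) and column sums \(\lambda'\). This number is one, so the eigenspace is \(y_{\lambda'}Hx_\lambda\). Thus \(z_\lambda(N_\gamma)\) is spanned by a vector \(w\) with \(Hw=S^\lambda\).

The operator \(z_\lambda\) is self-adjoint, being the reduction of a scalar multiple of \(y_{\lambda'}\). Its restriction to \(N_\gamma\) is therefore a nonzero multiple of \(\langle w,\cdot\rangle w\). It follows that the restriction of \(\A_rz_\lambda\A_r\subseteq\B(\gamma)\) to \(N_\gamma\) is spanned by the operators \(\langle w',\cdot\rangle w''\) with \(w',w''\in Hw\). This space has dimension \((f^\lambda)^2\).

Summing over the filtration gives \(\dim\sum_\lambda\A_rz_\lambda\A_r\ge\varkappa_r\). Proposition~\ref{prop:dimension} proves the first assertion, and \eqref{eq:z-lambda} gives the second.
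\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-centralizer}]
We have \(Z_{a,j}=E_{I_a,I_a}\otimes(z_j\otimes1^{\otimes(a-j)})\). Now combine Propositions~\ref{prop:reduction} and~\ref{prop:dimension} with Theorem~\ref{thm:generators}.
\end{proof}

\subsection{Residue sequences and duality in all degrees}

Define the Jucys--Murphy elements of \(H_{j,\cO}\) by
\[
 L_1=0,\qquad L_{i+1}=\hat t^{-1}(g_iL_ig_i+g_i).
\]
They commute. Over \(\K\), the element \(L_i\) acts on the seminormal vector of a standard tableau by \([c]\), where \(c\) is the content of the box containing \(i\) \cite[Chapter~3]{Mat99}. The residue of that box is \(c\) modulo \(e\).

\begin{proposition}\label{prop:divided-in-image}
If \(e>m+1\), then \(z_j\in\A_j\) for every \(j\).
\end{proposition}

\begin{proof}
If \(j<e\), the denominator of \(\hat z_j\) is a unit. Assume \(j\ge e\).

We first choose an idempotent. The algebra \(\cO[L_1,\ldots,L_j]\) is finite over the complete local ring \(\cO\), so it is a product of local rings. Each standard tableau defines a homomorphism from it to \(\cO\). Two of these factor through the same local ring exactly when they agree modulo \(u\), that is, when the tableaux have the same residue sequence. Hence there is an idempotent \(E\in H_{j,\cO}\) which fixes the seminormal vectors with residue sequence
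\begin{equation}\label{eq:residues}
 (0,-1,\ldots,1-j)
\end{equation}
and kills all others.

We next find the standard tableaux of hook shape with this sequence. The single column is one of them. In any other, let \(l\) be the least entry outside the first column. It lies in the box \((1,2)\), so \(1-l\equiv1\) and \(e\mid l\).

Suppose that \(l,\ldots,l+k-1\) occupy \((1,2),\ldots,(k,2)\), and that \(l+k\le j\). The hook condition gives \(1\le k\le m\). The entry \(l+k\) has residue \(1-k\), and the boxes available to it are
\[
 (l,1),\quad(k+1,2),\quad(1,3),\qquad\text{of residues}\qquad1,\quad1-k,\quad2.
\]
Since \(k+1\le m+1<e\), it must lie in \((k+1,2)\). By induction, \(l,\ldots,j\) all lie in the second column. That column has at most \(m\) boxes, so \(j-m<l\le j\).

Finally, let \(F\) be the operator on \(V_\K^{\otimes j}\) given by the central idempotent of the sign module. Then
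\[
 \hat z_j=\hat t^{-\binom j2}[j-m+1]\cdots[j]\,F.
\]
The interval \(j-m<l\le j\) contains at most one multiple of \(e\). If it contains none, the single column is the only tableau of hook shape with sequence \eqref{eq:residues}. Then \(E\) acts as \(F\), and \(\hat z_j\) is a unit multiple of \(F\).

If the interval contains a multiple \(l\) of \(e\), then \(\hat z_j\) is a unit multiple of \([l]F\). Every tableau of hook shape with sequence \eqref{eq:residues}, other than the column, has \(l\) in the box \((1,2)\). So \(1-L_l\) kills its seminormal vector. On the column, \(1-L_l\) acts by \(1-[1-l]=\hat t^{1-l}[l]\). Therefore \((1-L_l)E\) acts on \(V_\K^{\otimes j}\) as \(\hat t^{1-l}[l]F\).

In both cases \(\hat z_j\) lies in the image of \(H_{j,\cO}\). Reducing modulo \(u\) proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-duality}\textup{(ii)}]
By the symmetry noted after \eqref{eq:weight-space}, we may assume \(s=1\). Theorem~\ref{thm:generators} and Proposition~\ref{prop:divided-in-image} give \(\A_n=\B_n\) for all \(n\). Now apply Corollary~\ref{cor:reduction}.
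\end{proof}

Together with \eqref{eq:dim-mir}, Theorems~\ref{thm:main-duality} and~\ref{thm:main-centralizer} also determine the size of the annihilator.

\begin{corollary}
If \(s=1\) and \(e>m+1\), then
\[
 \dim\ker\Phi=\sum_{|\lambda|\le n,\ \lambda_{m+1}\ge2}\left(\binom n{|\lambda|}f^\lambda\right)^2.
\]
\end{corollary}

\section{Parameter inversion and the classical specialization}\label{sec:consequences}

We close by restating the results for the \(q\)-rook algebra and for the general linear supergroup.

\subsection{The \texorpdfstring{\(q\)}{q}-rook algebra}

The isomorphism \(H_n^{\mathrm{mir}}(q^{-1})\cong R_n(q)\) of \cite[Proposition~2.1]{JL26} only rescales the Hecke generators by a unit, so it is valid over \(\Bbbk\). The parameters \(q\) and \(q^{-1}\) have the same quantum characteristic. Hence Theorems~\ref{thm:main-duality}--\ref{thm:main-centralizer} hold, with the same threshold \(r_e\), for the transported action of \(R_n(q)\) on \(\widetilde V^{\otimes n}\).

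\subsection{Invariants of the general linear supergroup}

Let \(q=1\), and let \(\Bbbk\) have characteristic \(p>2\). Then \(e=p\), the operator \eqref{eq:action} is the signed flip, and \(\Sc_r\) is the Schur superalgebra. Thus \(\B_r=\End_{GL(m|s)}(V^{\otimes r})\); see \cite[Section~2]{CEKO}. Theorem~\ref{thm:main-duality}, Corollary~\ref{cor:reduction} and Proposition~\ref{prop:dimension} give the following result.

\begin{corollary}
If \(p\le m+s\), the map \eqref{eq:classical} is surjective if and only if it is injective, that is, if and only if \(r<r_p\). For \(GL(m|1)\), it is surjective for all \(r\) if and only if \(p>m+1\). For every \(r\) and every odd \(p\), the dimension of \(\End_{GL(m|1)}(V^{\otimes r})\) is the same as in characteristic zero.
\end{corollary}

\begin{remark}
The number denoted by \(r_p(m,s)\) in \cite{CEKO} is our \(r_p-1\). For \(p=3\) and \((m,s)=(2,1)\), we have \(r_p=5\), so surjectivity fails in every degree \(r\ge5\). In degree \(5\), the operator \(z_5\) comes from \(y_5/[3]!\). It is the counterpart of the extra generator in \cite[Theorem~E]{CEKO}.
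\end{remark}

\end{document}
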